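# A short proof of the two weight $L^p$ testing theorem for doubling measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sawyer and Wick characterized the two weight $L^p$ inequality for fractional vector Riesz transforms and doubling measures by quadratic testing conditions. We give a new proof. The sufficiency part consists of two one-measure lemmas and a four-term identity. It needs no random grids, good cubes, stopping form, energy reversal or weak boundedness property. It also applies to every smooth fractional Calderón–Zygmund kernel, a case that Sawyer and Wick list as open.

## 1. Background and results

### Definitions

Fix $1<p<\infty$ and $0\le\lambda<n$, and put $d=n-\lambda>0$. Cubes are half-open and axis-parallel. A cube $Q$ has centre $x_Q$, side $\ell_Q$ and concentric dilates $tQ$. Measures are nonzero, positive, locally finite Borel measures on $\mathbb R^n$. A measure $\mu$ is *doubling* if $\mu(2Q)\le C\mu(Q)$ for all $Q$.

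A scalar or vector kernel $K$ is *smooth* if
$$|\nabla_x^jK(x,y)|+|\nabla_y^jK(x,y)|\le C_j|x-y|^{-d-j}\qquad(j\ge0).\tag{1}$$
It is *elliptic* (in the sense of Stein) if $|K(x,x+t\mathbf e)|\ge c|t|^{-d}$ for some unit vector $\mathbf e$, all $x$ and all $t\neq0$. The Riesz kernel $(x-y)/|x-y|^{d+1}$ is smooth, and is elliptic in every direction. Put
$$Tf(x)=\int K(x,y)f(y)\,d\sigma(y),\qquad T^*g(y)=\int K(x,y)g(x)\,d\omega(x).$$
As in [SW], these operators are understood through a family of truncated kernels. The truncations are bounded, vanish for large $|x-y|$, satisfy (1) uniformly, and tend to $K$ off the diagonal. Every inequality for $T$ is meant uniformly over the truncations. Let $\mathfrak N$ be the norm of $T:L^p(\sigma)\to L^p(\omega)$.

Write
$$\|(h_i)\|_{q,\mu}=\Big\|\Big(\sum_i|h_i|^2\Big)^{1/2}\Big\|_{L^q(\mu)},\qquad a_Q=\frac{\sigma(Q)}{\ell_Q^{\,d}}.$$
The quadratic local testing, triple testing and Muckenhoupt constants are the best constants in
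$$\begin{aligned}
\|(c_i1_{Q_i}T1_{Q_i})\|_{p,\omega}&\le\mathfrak T\,\|(c_i1_{Q_i})\|_{p,\sigma},\\
\|(c_i1_{3Q_i}T1_{Q_i})\|_{p,\omega}&\le\mathfrak T_3\,\|(c_i1_{Q_i})\|_{p,\sigma},\\
\|(c_ia_{Q_i}1_{Q_i})\|_{p,\omega}&\le A\,\|(c_i1_{Q_i})\|_{p,\sigma},
\end{aligned}$$
over all sequences of cubes $Q_i$ and real numbers $c_i$. Such conditions are due to Hytönen and Vuorinen; see [V] and [SW].

Two further constants refer to a fixed, arbitrary dyadic grid.

* The offset constant $A_{\rm off}$ is defined like $A$, but for dyadic cubes $I$, and with $\sigma(I)$ in $a_I$ replaced by
$$m(I)=\min\{\sigma(I'):\ I'\text{ dyadic},\ \ell_{I'}=\ell_I,\ \operatorname{dist}(I',I)\le C_0\ell_I\}.$$
As in [SW], $C_0$ is taken large in terms of the kernel when ellipticity is used.
* The weak boundedness constant $W$ is the best constant in
$$\sum_{i,J}\Big|c_it_{i,J}\int_JT1_{I_i}\,d\omega\Big|\le W\,\|(c_i1_{I_i})\|_{p,\sigma}\,\|(t_{i,J}1_J)\|_{p',\omega},$$
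where $J$ runs over the dyadic cubes of the same size as $I_i$ that touch $I_i$.

A star denotes the dual constant, in which $(T,\sigma,\omega,p)$ is replaced by $(T^*,\omega,\sigma,p')$. Implied constants depend only on $n,\lambda,p,C_0$, the kernel constants and, when doubling is assumed, the doubling constants.

### Previous results

**Theorem (Sawyer–Wick [SW, Theorem 1]).**

1. *For arbitrary measures and smooth $K$, the scalar (one-cube) testing constants and $W$ are $\lesssim\mathfrak T_3+\mathfrak T_3^*\lesssim\mathfrak N$. If $K$ is elliptic, then $A_{\rm off}+A_{\rm off}^*\lesssim\mathfrak T_3+\mathfrak T_3^*$.*
2. *For doubling measures and the Riesz kernel, $\mathfrak N\lesssim\mathfrak T+\mathfrak T^*+W+A_{\rm off}+A_{\rm off}^*$.*
3. *For doubling measures and the Riesz kernel, $\mathfrak N\approx\mathfrak T_3+\mathfrak T_3^*$.*

Their proof follows the Nazarov–Treil–Volberg scheme. After a reduction to good cubes and a shifted corona decomposition, it estimates adjacent, comparable, disjoint, far-below, neighbour, paraproduct and stopping forms. The stopping form requires an energy reversal property, which is why the theorem is restricted to Riesz transforms.

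Building on that theorem, Alexis, Luna-Garcia, Sawyer and Uriarte-Tuero [ALSU] removed $W$ for the vector Riesz transform. They also showed that scalar conditions do not suffice for an individual Riesz transform when $p\ne2$.

For $p=2$ and $\lambda\neq1$, the Riesz case goes back to Lacey and Wick [LW]; see also [ALS]. For general smooth kernels and $p=2$, Alexis, Sawyer and Uriarte-Tuero [ASU] obtained a characterization in which one testing condition runs over indicators of arbitrary subsets of cubes. I know of no proof of the Sawyer–Wick theorem by a different route.

### What is proved here

**Theorem A.** *Let $\sigma,\omega$ be doubling and let $K$ be any smooth kernel. Then*
$$\mathfrak N\lesssim\mathfrak T+\mathfrak T^*+A+A^*.$$

**Theorem B.** *Let $K$ be smooth. The following statements and their duals hold.*

* (a) *For arbitrary measures, $\max(\mathfrak T,W)\le\mathfrak T_3\lesssim\mathfrak N$.*
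* (b) *For doubling measures, $A\approx A_{\rm off}$. If in addition $K$ is elliptic, then $A\lesssim\mathfrak T_3$. For the Riesz kernel, even $A\lesssim\mathfrak T$.*
* (c) *For arbitrary measures and elliptic $K$, $A_{\rm off}\lesssim\mathfrak T_3^*$.*

These contain the whole Sawyer–Wick theorem. Part 1 is B(a) and B(c), and parts 2 and 3 follow from A, B(a) and B(b). For doubling measures they also give more:

* $\mathfrak N\approx\mathfrak T_3+\mathfrak T_3^*$ for every smooth elliptic kernel.
* $\mathfrak N\approx\mathfrak T+\mathfrak T^*$ for the Riesz kernel, for every $0\le\lambda<n$.
* For $p=2$ the quadratic conditions reduce to scalar ones. So ordinary cube testing and the $A_2^\lambda$ condition suffice for every smooth kernel.

### Method and credit

We approximate $f$ and $g$ at each scale by Lipschitz functions whose successive differences have many vanishing moments. On each cube we freeze the *value* of the approximation at the centre. This value produces an ordinary paraproduct. The remainder is controlled by a square function, so no stopping form arises.

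Several ingredients are borrowed. The telescoping sum is the non-standard form of [BCR]. Freezing a smooth factor is the device of Coifman and Meyer [CM]. The square function is a version of Wilson's intrinsic square function [Wi]. The local polynomial projections are those used in Hardy space theory [St2, Ch. III]. The use of many vanishing moments to overcome the growth of a doubling measure comes from [RSW] and [Sa]. Smooth frames with such moments were recently constructed in [SS], but we need only the more elementary Lemma 2.

## 2. Two lemmas about one doubling measure

In this section $\mu$ is doubling and $1<q<\infty$. Recall that $\mu(\mathbb R^n)=\infty$. Write $\langle h\rangle_Q^\mu$ for the $\mu$-average of $h$ on $Q$, and $M_\mu h(x)=\sup_{Q\ni x}\langle|h|\rangle^\mu_Q$. We quote two standard facts, both proved in [GLY].

**Fefferman–Stein inequality.** We have
$$\|(M_\mu h_i)\|_{q,\mu}\lesssim\|(h_i)\|_{q,\mu},\quad\text{and hence}\quad\|(c_i1_{tQ_i})\|_{q,\mu}\lesssim_t\|(c_i1_{Q_i})\|_{q,\mu}.\tag{FS}$$

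**Calderón–Zygmund theorem.** Suppose an integral operator with matrix kernel $\mathcal K$ is bounded on $L^2(\mu;\ell^2)$, and that
$$\sup_{y,y'}\int_{|x-y|\ge2|y-y'|}\big(\|\mathcal K(x,y)-\mathcal K(x,y')\|+\|\mathcal K(y,x)-\mathcal K(y',x)\|\big)\,d\mu(x)<\infty.\tag{H}$$
Then it is bounded on $L^q(\mu;\ell^2)$. The bound depends only on the $L^2$ norm, this supremum, $q$ and the doubling constant.

Let $\mathcal D_k$ be the set of cubes of side $3^{-k}$ centred at the points of $3^{-k}\mathbb Z^n$. Then $\mathcal D=\bigcup_k\mathcal D_k$ is a nested triadic grid. The tent function
$$\phi_Q(x)=\prod_{j=1}^n\big(1-|x_j-(x_Q)_j|/\ell_Q\big)_+$$
vanishes outside $2Q$ and is at least $2^{-n}$ on $Q$. Piecewise linear interpolation in each variable gives
$$\sum_{Q\in\mathcal D_k}\phi_Q=1,\qquad\phi_Q=\sum_{R\in\mathcal D_{k+1}}\phi_Q(x_R)\,\phi_R\quad(Q\in\mathcal D_k).\tag{2}$$

For $Q\in\mathcal D$ define
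$$\beta_Q^\mu(h)=\sup_\psi\frac1{\mu(Q)}\Big|\int h\psi\,d\mu\Big|.$$
The supremum is over all $\psi$ that vanish outside $9Q$ and satisfy $\operatorname{Lip}\psi\le1/\ell_Q$ and $\int\psi\,d\mu=0$. Note that $|\psi|\lesssim1$ for such $\psi$.

**Lemma 1.** $\ \|(\beta_Q^\mu(h_i)1_Q)_{Q\in\mathcal D,\,i}\|_{q,\mu}\lesssim\|(h_i)\|_{q,\mu}$.

*Proof.* We may restrict to finitely many $Q$ and $i$. It suffices to bound the linear operator
$$(h_i)_i\longmapsto\Big(\frac{\phi_Q}{\mu(Q)}\int h_i\psi_{Q,i}\,d\mu\Big)_{Q,i}$$
uniformly over all admissible choices of $\psi_{Q,i}$.

For $q=2$ we can fix $i$. By duality we then need
$$\Big\|\sum_Qc_Q\psi_Q\Big\|_{L^2(\mu)}^2\lesssim\sum_Qc_Q^2\,\mu(Q).\tag{3}$$
If $\ell_R=3^{-s}\ell_Q$ with $s\ge0$, then
$$\Big|\int\psi_Q\psi_R\,d\mu\Big|=\Big|\int(\psi_Q-\psi_Q(x_R))\psi_R\,d\mu\Big|\lesssim3^{-s}\mu(R),$$
and the integral vanishes unless $9Q$ meets $9R$. For fixed $s$, each $R$ interacts with $O(1)$ cubes $Q$. The cubes $R$ that interact with a given $Q$ have total measure $\lesssim\mu(Q)$. Expanding the square and using $2|c_Qc_R|\le c_Q^2+c_R^2$ gives (3).

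It remains to check (H). The part of the kernel indexed by $Q$ vanishes outside $9Q\times9Q$, and is Lipschitz in each variable with constant $\lesssim1/(\ell_Q\mu(Q))$. It therefore contributes $\lesssim|y-y'|/\ell_Q$ to the integral in (H). It contributes nothing unless $\ell_Q\gtrsim|y-y'|$ and $9Q$ contains $y$ or $y'$. There are $O(1)$ such cubes of each size, so the contributions sum to $O(1)$. ∎

**Lemma 2.** *Fix an integer $\kappa\ge1$. For $f\in C_c(\mathbb R^n)$ there are functions $f_k\in C_c(\mathbb R^n)$, $k\in\mathbb Z$, with the following properties.*

* (i) *In $L^q(\mu)$, $f_k\to f$ as $k\to+\infty$ and $f_k\to0$ as $k\to-\infty$.*
* (ii) *If $Q\in\mathcal D_k$, then on $3Q$ both $f_k$ and $f_{k+1}$ are bounded by $C\langle|f|\rangle_{9Q}^\mu$ and have Lipschitz constant at most $C\beta_Q^\mu(f)/\ell_Q$.*
* (iii) *$f_{k+1}-f_k$ is a finite sum $\sum_{Q\in\mathcal D_k}\Delta_Qf$. Here $\Delta_Qf$ vanishes outside $2Q$, has Lipschitz constant at most $C\beta_Q^\mu(f)/\ell_Q$, and is $\mu$-orthogonal to all polynomials of degree $<\kappa$.*

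*Proof.* Let $(\pi_{Q,\nu})_\nu$ be an orthonormal basis of the polynomials of degree $<\kappa$ in $L^2(\phi_Q\,d\mu/\mu(Q))$. For a basis element $\pi$, equivalence of norms in finite dimensions gives
$$\sup_{2Q}(|\pi|+\ell_Q|\nabla\pi|)\lesssim\sup_Q|\pi|.$$
Hence $|\pi|\ge\frac12\sup_Q|\pi|$ on a subcube of $Q$ of side $\gtrsim\ell_Q$. Doubling and the normalization now give $\sup_Q|\pi|\lesssim1$. Thus $\operatorname{Lip}(\phi_Q\pi)\lesssim1/\ell_Q$.

For locally integrable $f$ put
$$S_Qf=\sum_\nu\frac{\phi_Q\pi_{Q,\nu}}{\mu(Q)}\int f\,\phi_Q\pi_{Q,\nu}\,d\mu.$$
This is $\phi_Q$ times the orthogonal projection of $f$ onto the polynomials. So $S_Q1=\phi_Q$, and $S_Qf$ has the same $\mu$-moments of order $<\kappa$ as $\phi_Qf$. Define
$$f_k=\sum_{Q\in\mathcal D_k}S_Qf,\qquad\Delta_Qf=\sum_{R\in\mathcal D_{k+1}}\phi_Q(x_R)S_Rf-S_Qf\quad(Q\in\mathcal D_k).$$
The first identity in (2) gives $\sum_{Q\in\mathcal D_k}\Delta_Qf=f_{k+1}-f_k$. The second shows that $\Delta_Qf$ has vanishing moments and that $\Delta_Q1=0$. Also $\phi_Q(x_R)\ne0$ implies $2R\subset2Q$, which gives the support claim.

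On $3Q$, each of $f_k$, $f_{k+1}$ and $\Delta_Qf$ has the form
$$\Lambda f(x)=\frac1{\mu(Q)}\sum_j\xi_j(x)\int f\zeta_j\,d\mu.$$
The sum has $O(1)$ terms, and $\xi_j,\zeta_j$ vanish outside $9Q$ and have Lipschitz constants $\lesssim1/\ell_Q$. This gives the size bound in (ii).

In all three cases $\Lambda1$ is constant on $3Q$. So for $x,x'\in3Q$ the function $\sum_j(\xi_j(x)-\xi_j(x'))\zeta_j$ has $\mu$-mean zero. Its Lipschitz constant is $\lesssim|x-x'|/\ell_Q^2$. Hence
$$|\Lambda f(x)-\Lambda f(x')|\lesssim\beta_Q^\mu(f)\,|x-x'|/\ell_Q,$$
which completes (ii) and (iii).

For (i), constants are reproduced, so $|f_k(x)-f(x)|\lesssim\sup_{9Q}|f-f(x)|$ when $x\in Q\in\mathcal D_k$. Thus $f_k\to f$ uniformly as $k\to+\infty$, with supports in a fixed compact set. Since $f\in C_c$ and $\mu$ is doubling and infinite, we also have
$$\sup_{Q\in\mathcal D_k}\langle|f|\rangle^\mu_{9Q}\to0\qquad(k\to-\infty).\tag{4}$$
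So $\|f_k\|_\infty\to0$ as $k\to-\infty$, while $\|f_k\|_{L^1(\mu)}\lesssim\|f\|_{L^1(\mu)}$. ∎

## 3. Proof of Theorem A

Assume the right-hand side is finite. Fix one scalar component of one truncation, and call it $T$.

This operator is bounded, with a norm that may depend on the truncation. Indeed, for a sufficiently negative $k$ we have $|Tf|\le C_T\,a_Q\langle|f|\rangle^\sigma_{3Q}$ on each $Q\in\mathcal D_k$, and $a_Q^p\,\omega(Q)\le A^p\sigma(Q)$. We use this only to pass to limits. In particular, it suffices to estimate $\langle Tf,g\rangle_\omega=\int Tf\cdot g\,d\omega$ for $f,g\in C_c$.

Choose $\theta$ such that both measures satisfy $\mu(tQ)\lesssim t^\theta\mu(Q)$ for $t\ge1$. Fix an integer $\kappa\ge2\theta+1$.

### Reduction to a square function estimate

Apply Lemma 2 to $(f,\sigma)$ and to $(g,\omega)$. Put $u_k=\frac12(f_k+f_{k+1})$ and $w_k=\frac12(g_k+g_{k+1})$. Telescoping $\langle Tf_k,g_k\rangle_\omega$ gives
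$$\langle Tf,g\rangle_\omega=\sum_k\Big(\langle Tu_k,\,g_{k+1}-g_k\rangle_\omega+\langle f_{k+1}-f_k,\,T^*w_k\rangle_\sigma\Big).$$
The two terms are symmetric, so we treat only the first.

Define the seminorm
$$\gamma_Q(h)=\sup_\psi\frac1{\omega(Q)}\Big|\int h\psi\,d\omega\Big|.$$
Now the supremum is over all $\psi$ that vanish outside $2Q$, satisfy $\operatorname{Lip}\psi\le1/\ell_Q$, and are $\omega$-orthogonal to the polynomials of degree $<\kappa$.

From here on $Q$ ranges over $\mathcal D$, and $k$ is determined by $Q\in\mathcal D_k$. Lemma 2(iii), the Cauchy–Schwarz and Hölder inequalities, and Lemma 1 give
$$\sum_k|\langle Tu_k,g_{k+1}-g_k\rangle_\omega|\lesssim\sum_Q\gamma_Q(Tu_k)\,\beta_Q^\omega(g)\,\omega(Q)\lesssim\|(\gamma_Q(Tu_k)1_Q)\|_{p,\omega}\,\|g\|_{L^{p'}(\omega)}.$$
So it suffices to prove
$$\|(\gamma_Q(Tu_k)1_Q)\|_{p,\omega}\lesssim(\mathfrak T+A)\|f\|_{L^p(\sigma)}.\tag{5}$$

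The seminorm $\gamma_Q(h)$ depends only on the restriction of $h$ to $2Q$, and it satisfies
$$\gamma_Q(h)\le\beta_Q^\omega(h),\qquad\gamma_Q(h)1_Q\lesssim M_\omega(1_{3Q}h),\qquad\gamma_Q(h)\lesssim\ell_Q^\kappa\sup_{2Q}|\nabla^\kappa h|.\tag{6}$$
The last bound follows by subtracting a Taylor polynomial.

Suppose that $Q\subset F$ and that $h$ is bounded and vanishes on $3F$. Then $2Q\subset2F$. Applying the last bound in (6), and (1) on each annulus $3^sF\setminus3^{s-1}F$, we get
$$\gamma_Q(Th)\lesssim\Big(\frac{\ell_Q}{\ell_F}\Big)^\kappa a_F\sum_{s\ge2}3^{s(\theta-d-\kappa)}\sup_{3^sF}|h|.\tag{7}$$

### The four terms

Put $b_Q=\beta_Q^\sigma(f)$. By (FS) and Lemma 1,
$$\|(b_Q1_{3Q})\|_{p,\sigma}\lesssim\|(b_Q1_Q)\|_{p,\sigma}\lesssim\|f\|_{L^p(\sigma)}.\tag{8}$$
With $v_Q=u_k-u_k(x_Q)$, we have
$$Tu_k=\underbrace{v_Q\,T1_{3Q}}_{\mathrm I_Q}+\underbrace{T(v_Q1_{3Q})-v_Q\,T1_{3Q}}_{\mathrm{II}_Q}+\underbrace{T(v_Q1_{(3Q)^c})}_{\mathrm{III}_Q}+\underbrace{u_k(x_Q)\,T1}_{\mathrm{IV}_Q}.$$
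All four terms are defined because the kernel is truncated. We prove (5) for each in turn.

**I. The local term.** By Lemma 2(ii), $|v_Q|\lesssim b_Q$ on $3Q$. By (6), (FS), testing and (8),
$$\|(\gamma_Q(\mathrm I_Q)1_Q)\|_{p,\omega}\lesssim\|(b_Q1_{3Q}T1_{3Q})\|_{p,\omega}\lesssim\mathfrak T\|f\|_{L^p(\sigma)}.$$

**II. The commutator.** For $x\in3Q$, Lemma 2(ii) gives
$$|\mathrm{II}_Q(x)|\lesssim\frac{b_Q}{\ell_Q}\int_{3Q\setminus\{x\}}|x-y|^{1-d}\,d\sigma(y)\lesssim\sum_{s\ge0}3^{-s}\sum_{R\in\mathcal D_{k+s},\ R\subset3Q}b_Q\,a_R1_R(x).$$
In the second step we split into the annuli $|x-y|\approx3^{-s}\ell_Q$ and used doubling.

For fixed $s$, the cubes $R$ in the inner sum tile $3Q$. Apply the definition of $A$ to the family indexed by the pairs $(Q,R)$, with cubes $R$ and coefficients $b_Q$. Together with (6), (FS) and (8), this gives
$$\|(\gamma_Q(\mathrm{II}_Q)1_Q)\|_{p,\omega}\lesssim\sum_{s\ge0}3^{-s}A\,\|(b_Q1_{3Q})\|_{p,\sigma}\lesssim A\|f\|_{L^p(\sigma)}.$$

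**III. The tail.** Let $B_k=\sum_{R\in\mathcal D_k}b_R1_R$. If $R\in\mathcal D_k$ and $R\subset3^sQ$, then $\sigma(3^sQ)\lesssim3^{s\theta}\sigma(R)$. Therefore
$$b_R\lesssim3^{s\theta}\langle B_k\rangle^\sigma_{3^sQ}\le3^{s\theta}\inf_QM_\sigma B_k.$$
Using Lemma 2(ii) along segments starting at $x_Q$, we obtain
$$\sup_{3^sQ}|v_Q|\lesssim3^{s(1+\theta)}\inf_QM_\sigma B_k.$$
Since $\kappa\ge2\theta+1$ and $d>0$, estimate (7) with $F=Q$ gives $\gamma_Q(\mathrm{III}_Q)\lesssim a_Q\inf_QM_\sigma B_k$. By the definition of $A$, (FS) and (8),
$$\|(\gamma_Q(\mathrm{III}_Q)1_Q)\|_{p,\omega}\lesssim A\,\|(M_\sigma B_k)_k\|_{p,\sigma}\lesssim A\|f\|_{L^p(\sigma)}.$$

**IV. The paraproduct.** By Lemma 2(ii), $|u_k(x_Q)|\lesssim\alpha_Q:=\langle|f|\rangle_{9Q}^\sigma$. For $j\in\mathbb Z$, let $\mathcal F_j$ be the family of maximal cubes $F\in\mathcal D$ with $\alpha_F>2^j$. By (4), every $Q$ with $2^j<\alpha_Q\le2^{j+1}$ lies in some $F\in\mathcal F_j$. The cubes of $\mathcal F_j$ are disjoint and lie in $\{M_\sigma f>2^j\}$, so
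$$\sum_j\sum_{F\in\mathcal F_j}4^j1_F\lesssim(M_\sigma f)^2.\tag{9}$$

Let $h_F=1_{3F}T1_{3F}$. For $Q\subset F$, split $1=1_{3F}+1_{(3F)^c}$. Then (6) and (7) give
$$\gamma_Q(T1)\lesssim\beta_Q^\omega(h_F)+(\ell_Q/\ell_F)^\kappa a_F.$$
Since $\sum_{Q\subset F}(\ell_Q/\ell_F)^{2\kappa}1_Q\lesssim1_F$, it follows that
$$\sum_Q\gamma_Q(\mathrm{IV}_Q)^21_Q\lesssim\sum_j\sum_{F\in\mathcal F_j}4^j\Big(\sum_Q\beta_Q^\omega(h_F)^21_Q+a_F^21_F\Big).$$
Apply Lemma 1, then the definitions of $\mathfrak T$ and $A$, and finally (FS) and (9):
$$\begin{aligned}
\|(\gamma_Q(\mathrm{IV}_Q)1_Q)\|_{p,\omega}&\lesssim\|(2^jh_F)_{j,F}\|_{p,\omega}+\|(2^ja_F1_F)_{j,F}\|_{p,\omega}\\
&\le(\mathfrak T+A)\,\|(2^j1_{3F})_{j,F}\|_{p,\sigma}\lesssim(\mathfrak T+A)\|f\|_{L^p(\sigma)}.
\end{aligned}$$

This proves (5), with constants independent of the truncation. Theorem A follows. ∎

## 4. Proof of Theorem B

### Part (a)

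The inequality $\mathfrak T\le\mathfrak T_3$ is trivial. The dyadic neighbours of $I_i$ are disjoint and lie in $3I_i$, so Cauchy–Schwarz and Hölder give $W\le\mathfrak T_3$. To get $\mathfrak T_3\lesssim\mathfrak N$, apply $T$ to $\sum_i\pm c_i1_{Q_i}$ and average over the signs using Khintchine's inequality. ∎

### Part (b)

Ellipticity gives information only in a narrow cone, whereas triple testing concerns points close to the testing cube. The next lemma connects the two. It does not use doubling.

**Lemma 3.** *Let $K$ be smooth and elliptic. There is a power of two $L$, depending only on $n$, $d$ and the kernel constants, with the following property. Given a cube $Q$, tile $\mathbb R^n$ by "cells" of side $\ell=\ell_Q/(2L)$ so that $Q$ is a union of cells. Then there are cubes $Q^1,\dots,Q^{2^n}\subset Q$ and a cell $J\subset\bigcap_\nu3Q^\nu$ such that*
$$a_Q\lesssim\liminf\sum_\nu|T1_{Q^\nu}(x)|\qquad(x\in J),$$
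*where the limit is taken as the truncation is removed. For the Riesz kernel one can take $J\subset\bigcap_\nu Q^\nu$.*

*Proof.* Let $E=\prod_jE_j$ be a cell in $Q$ of largest $\sigma$-measure. In each coordinate choose a sign $\epsilon_j$ so that $E_j'=E_j+\epsilon_jL\ell$ still lies in the corresponding side of $Q$. The intervals
$$U_j=\bigcup_{r=0}^{L-1}(E_j+\epsilon_jr\ell),\qquad V_j=U_j+\epsilon_j\ell$$
also lie in that side. They have length $L\ell$, and $1_{U_j}-1_{V_j}=1_{E_j}-1_{E_j'}$. Multiplying these $n$ identities gives
$$\chi:=\sum_{\nu=1}^{2^n}\pm1_{Q^\nu}=1_E+\sum_{E'}\pm1_{E'}.$$
The $Q^\nu\subset Q$ are cubes of side $L\ell$ that contain or touch $E$. The $E'$ are $2^n-1$ cells of $Q$ at distance at least $(L-1)\ell$ from $E$.

Let $J$ be the cell containing $z=x_E+\rho\ell\mathbf e$, where $4\sqrt n\le\rho\le L/4$. Then $J\subset3Q^\nu$ for every $\nu$, and $\operatorname{dist}(J,E')\ge L\ell/2$. For $x\in J$ and $y\in E$,
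$$|K(z,x_E)|\ge c(\rho\ell)^{-d},\qquad|K(x,y)-K(z,x_E)|\le C\rho^{-1}(\rho\ell)^{-d}.$$
Since $\sigma(E')\le\sigma(E)$, we obtain
$$\Big|\int K(x,y)\chi(y)\,d\sigma(y)\Big|\ge\frac{\sigma(E)}{\ell^d}\Big((c-C/\rho)\rho^{-d}-CL^{-d}\Big).$$
Choose first $\rho$ and then $L$ so large that the bracket is positive. As $\sigma(E)\ge(2L)^{-n}\sigma(Q)$, the right side is $\gtrsim a_Q$. By dominated convergence, the integral is the limit of the truncated $T\chi(x)$. This proves the estimate.

For the Riesz kernel take $\mathbf e=n^{-1/2}(\epsilon_1,\dots,\epsilon_n)$. Then $J\subset\prod_j(U_j\cap V_j)=\bigcap_\nu Q^\nu$. ∎

Given cubes $Q_i$, let $J_i\subset3Q_i$ be the cells provided by Lemma 3. Fatou's lemma gives, for arbitrary measures,
$$\|(c_ia_{Q_i}1_{J_i})\|_{p,\omega}\lesssim\mathfrak T_3\,\|(c_i1_{Q_i})\|_{p,\sigma}.\tag{10}$$
For the Riesz kernel, $\mathfrak T$ can replace $\mathfrak T_3$. If $\omega$ is doubling, (FS) lets us replace $1_{J_i}$ by $1_{Q_i}$. Hence $A\lesssim\mathfrak T_3$, and $A\lesssim\mathfrak T$ for the Riesz kernel.

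Clearly $A_{\rm off}\le A$. Conversely, every cube $Q$ contains a dyadic cube $I$ with $Q\subset9I$. Doubling gives $a_Q\approx m(I)\ell_I^{-d}$, so (FS) yields $A\lesssim A_{\rm off}$. This proves (b). ∎

All the assertions about doubling measures are now proved.

### Part (c)

This part is needed only because part 1 of the Sawyer–Wick theorem is stated without doubling. We use two standard facts, valid for any measure $\mu$, dyadic cubes $Q_i$ and $1<q<\infty$. Averages over null cubes are taken to be $0$.

* *Stein's inequality* [St1]: $\|(\langle h_i\rangle^\mu_{Q_i}1_{Q_i})\|_{q,\mu}\lesssim\|(h_i)\|_{q,\mu}$.
* *Carleson embedding*: if $m_i\ge0$ and $\sum_{i:\,Q_i\subset R}m_i\lesssim\mu(R)$ for all dyadic $R$, then $\sum_im_i(\langle|h|\rangle^\mu_{Q_i})^q\lesssim\|h\|^q_{L^q(\mu)}$.

**Lemma 4.** *Consider finitely many pairs $I_i,J_i$ of dyadic cubes of common side $\ell_i$, with $|x_{I_i}-x_{J_i}|\le D\ell_i$. Suppose that $0<m_i\le\sigma(I)$ for every dyadic $I$ of side $\ell_i$ whose centre is within $D\ell_i$ of $x_{I_i}$ or of $x_{J_i}$. Then*
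$$\sum_i|c_it_i|\,m_i\lesssim_D\|(c_i1_{I_i})\|_{p,\sigma}\,\|(t_i1_{J_i})\|_{p',\sigma}.$$

*Proof.* By symmetry we may assume $p\ge2$. We claim that
$$\mathcal Mh=\sup_i\frac{m_i}{\sigma(I_i)}\langle|h|\rangle^\sigma_{J_i}1_{I_i}$$
is bounded on $L^q(\sigma)$ for $1<q\le\infty$. This is clear for $q=\infty$.

For $q<\infty$, write $\{\mathcal Mh>\tau\}$ as a disjoint union of cubes $I_i$, $i\in S$, with $\tau\sigma(I_i)<m_i\langle|h|\rangle^\sigma_{J_i}$. Since $m_i\le\sigma(I_i)$,
$$\tau^q\sigma\{\mathcal Mh>\tau\}\le\sum_{i\in S}m_i(\langle|h|\rangle^\sigma_{J_i})^q.$$
To check the Carleson condition, fix a dyadic cube $R$ and fold $\mathbb R^n$ onto $\overline R$ by repeated reflection in its faces. This map is $1$-Lipschitz and fixes $R$. If $i\in S$ and $J_i\subset R$, it carries $I_i$, up to its boundary, onto a dyadic cube $I_i'\subset R$ of side $\ell_i$ with $|x_{I_i'}-x_{J_i}|\le D\ell_i$. Thus $m_i\le\sigma(I_i')$.

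These $I_i$ are disjoint and lie in boundedly many dyadic translates of $R$, on each of which the folding is injective. So the $I_i'$ have bounded overlap, and $\sum_{i\in S,\,J_i\subset R}m_i\lesssim\sigma(R)$. Carleson embedding gives weak type $(q,q)$ for every $q>1$. Marcinkiewicz interpolation proves the claim.

Now take $q=(p/2)'$. For $h\ge0$,
$$\int\sum_i\Big(\frac{c_im_i}{\sigma(J_i)}\Big)^21_{J_i}\,h\,d\sigma\le\sum_ic_i^2m_i\langle h\rangle^\sigma_{J_i}\le\int\Big(\sum_ic_i^21_{I_i}\Big)\mathcal Mh\,d\sigma.$$
By duality, $\|(|c_i|m_i\sigma(J_i)^{-1}1_{J_i})\|_{p,\sigma}\lesssim\|(c_i1_{I_i})\|_{p,\sigma}$. Pairing with $(|t_i|1_{J_i})$ finishes the proof. ∎

To prove (c), take finitely many dyadic cubes $I_i$, of sides $\ell_i$, with $m_i=m(I_i)>0$. Let $Q_i$ be the dyadic ancestor of $I_i$ of side $2L\ell_i$. The kernel of $T^*$ is also elliptic. So Lemma 3, applied to $T^*$ and $\omega$, provides dyadic cubes $J_i\subset3Q_i$ of side $\ell_i$.

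Let $h_i\ge0$ satisfy $\|(h_i)\|_{p',\omega}\le1$, and put $t_i=\ell_i^{-d}\int_{Q_i}h_i\,d\omega$. The dual of (10) and Stein's inequality give
$$\|(t_i1_{J_i})\|_{p',\sigma}\lesssim\mathfrak T_3^*\,\|(\langle h_i\rangle^\omega_{Q_i}1_{Q_i})\|_{p',\omega}\lesssim\mathfrak T_3^*.$$
Lemma 4 applies with $D=6L\sqrt n$, provided $C_0\ge2D$. It yields
$$\sum_i|c_i|\,m_i\ell_i^{-d}\int_{I_i}h_i\,d\omega\le\sum_i|c_i|\,t_im_i\lesssim\mathfrak T_3^*\,\|(c_i1_{I_i})\|_{p,\sigma}.$$
Taking the supremum over $(h_i)$ gives $A_{\rm off}\lesssim\mathfrak T_3^*$. ∎
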